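\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{prob}[theorem]{\bf Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\KK}{\mathfrak K}
\newcommand{\rr}{\mathfrak r_0}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of tightness for exponential metrics\\ of log-correlated Gaussian fields}
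\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h_n$ be the white-noise approximation at scale $2^{-n}$ of a log-correlated Gaussian field on $\R^d$, $d\geq2$, and let $D_n$ be the metric with length element $e^{\xi h_n}ds$. Ding, Gwynne and Zhuang showed that if the distance exponent satisfies $Q(\xi)>\sqrt{2d}$, then the metrics $D_n$, divided by a median distance, are tight, and all their subsequential limits are metrics inducing the Euclidean topology. We give a short, self-contained proof of this theorem. We normalize by a moment of a point-to-point distance, and work at first only at the scales where this moment, exponentially weighted, sets a record. At these scales, upper bounds follow from Kolmogorov's chaining and lower bounds from the Gaussian Poincar\'e and log-Sobolev inequalities. A Peierls argument then shows that the records have bounded gaps.
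\end{abstract}

\tableofcontents

\section{Introduction}

Random geometries built from Gaussian fields are by now well understood in the plane. The central example is \textit{Liouville quantum gravity} (LQG), which formally has metric tensor $e^{\gamma h}(dx^2+dy^2)$ for a Gaussian free field $h$. As $h$ is only a distribution, each object attached to this tensor has to be obtained by smoothing the field, renormalizing, and passing to a limit. For the volume this is the theory of \textit{Gaussian multiplicative chaos} \cite{Kah85,DS11}, which works in every dimension. For the distance function the problem is harder. Tightness of the approximating metrics was proved in \cite{DDDF20} and uniqueness of the limit in \cite{GM21}, and both proofs use planar topology.

Ding, Gwynne and Zhuang \cite{DGZ23} extended the tightness theorem to log-correlated fields on $\R^d$, for all $d\geq2$ and in the whole subcritical phase. Their proof combines percolation arguments at many scales, super-exponential concentration bounds, a coarse-graining scheme which reroutes paths around exceptional regions, and a zero-one law for subsequential limits.

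The purpose of this paper is to prove the same theorem without these ingredients. We use no result of \cite{DGZ23} or of the two-dimensional theory. The outside inputs are textbook facts about Gaussian measures, recalled in Section~\ref{sec:prelim}.

\subsection{Definitions and main result}

Fix $d\geq2$, and write $B_r(x):=x+(-r,r)^d$ and $e_1:=(1,0,\ldots,0)$. Let $\KK:\R^d\to[0,\infty)$ be smooth, radially symmetric and supported in $B_{\rr}(0)$, with $\int\KK^2=1$. Given a white noise $W$ on $\R^d\times(0,\infty)$, let $h_0:=0$, and for $n\geq1$ let $h_n$ be the smooth modification of
\begin{equation}\label{eq:field}
h_n(x):=\int_{\R^d}\int_{2^{-n}}^1\KK\Big(\frac{y-x}{t}\Big)t^{-\frac{d+1}{2}}\,W(dy,dt)\,.
\end{equation}
For $\xi>0$, the associated \textit{exponential metric} is
\[
D_n(x,y):=\inf_{P:x\to y}\int_0^1e^{\xi h_n(P(t))}|P'(t)|\,dt\,,
\]
where $P$ runs over piecewise continuously differentiable paths. We write $D_n(x,y;U)$ if the paths must stay in $U$. The normalizing constant $\lambda_n$ is the median of $D_n(0,e_1;B_2(0))$, and we set
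\begin{equation}\label{eq:Q}
Q=Q(\xi):=\limsup_{n\to\infty}\frac{\log_2(2^n\lambda_n)}{\xi n}\,,\qquad
\xi_{\rm crit}:=\sup\{\xi>0:Q(\xi)>\sqrt{2d}\}\,.
\end{equation}
In \cite{DGZ23} the exponent is defined by $\lambda_n=2^{-(1-\xi Q)n+o(n)}$, so it agrees with \eqref{eq:Q}. Using the upper limit spares us from assuming that the limit exists; in the subcritical phase this will come out of the proof (Remark~\ref{rmk:limit}). The following is \cite[Theorem 1.2]{DGZ23}.

\begin{theorem}\label{thm:main}
We have $\xi<\xi_{\rm crit}$ if and only if $Q(\xi)>\sqrt{2d}$. For such $\xi$, the laws of $\lambda_n^{-1}D_n$, $n\geq1$, are tight for the topology of uniform convergence on compact subsets of $\R^d\times\R^d$. Every subsequential limit in law is almost surely a metric on $\R^d$ and induces the Euclidean topology.
\end{theorem}

\subsection{Related work}

In the plane, tightness was obtained for small $\xi$ in \cite{DD19,DF20}, for all subcritical $\xi$ in \cite{DDDF20}, and for all $\xi$, in a weaker topology, in \cite{DG23}. These proofs rest on Russo-Seymour-Welsh estimates. For $d\geq3$ we know of no earlier proof other than that of \cite{DGZ23}. Starting from that result, Contreras Hip and Zhuang \cite{CZ25} established an axiomatic description, moment bounds and a KPZ relation for the subsequential limits.

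Several of our steps have predecessors. From \cite{DGZ23} we take the plan of proving a lower bound with positive probability and then raising the probability to one. We also take from there the use of a chain of isometric copies of a box (their Lemma 6.5) and the proof that $Q$ is monotone and continuous (their Lemma 3.7). Normalizing by a large quantity and postponing non-degeneracy is a feature of both \cite{DGZ23} and \cite{Mil21}. Chaining was applied to these metrics in \cite{DD19,DF20}. Bounding the variance of a distance through its geodesic goes back to \cite{Kes93}; see \cite{Cha14} for the Gaussian form. The principle that a geodesic should spend little of its length in any small box underlies the Efron-Stein argument of \cite{DDDF20}, and our Proposition~\ref{prop:compare} is a weak multiplicativity estimate of the kind used in that paper. Finally, the device of proving estimates at record scales, and then showing that records are frequent, appears in the work of Basu, Sidoravicius and Sly \cite{BSS23} on rotationally invariant first passage percolation.

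\subsection{Outline}

\subsubsection{Comparison to the original proof}

A chaining argument bounds $D_n$ in terms of the normalizing constants at all scales $m\leq n$. To deduce tightness, one must compare these with the constant at scale $n$. This comparison is the core of \cite{DGZ23}. It occupies Section 5 there and relies on most of Section 4.

The first difference is that we reverse the order of the argument. At a record scale the required comparison holds by definition, so we can prove both upper and lower bounds there. Once lower bounds are available, comparing scales takes only one Peierls argument.

The second difference is that we normalize by an $L^p$-norm, with $p=\sqrt{2d}/\xi$, instead of a quantile. Minkowski's inequality then removes the coarse field at an explicit cost, and chaining requires no percolation.

The third difference concerns non-degeneracy. A moment could be dominated by rare events, and a distance which is sometimes of the right order could still often be much smaller. One bound on the gradient of a distance with respect to the noise excludes both possibilities. It replaces the FKG inequality and the zero-one law in \cite[Subsection 6.2]{DGZ23}.

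\subsubsection{Detailed outline}

Section~\ref{sec:prelim} contains notation, an oscillation estimate for the field, and a formula for the gradient of a distance. Section~\ref{sec:exponent} gives the elementary properties of $Q$. In Section~\ref{sec:bounds} we define good scales, which are records up to a constant factor, and prove upper and lower bounds for $D_n$ when $n$ is good. In Section~\ref{sec:compare} we show that every scale is good. Theorem~\ref{thm:main} follows in Section~\ref{sec:final}, and Section~\ref{sec:open} raises two questions about the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

\subsubsection*{Subsets of Euclidean space}
We write $|\cdot|_1,|\cdot|_2,|\cdot|_\infty$ for the usual norms on $\R^d$, and $S:=[0,1]^d$. A \textit{dyadic cube of level $k\geq0$} is one of the $2^{dk}$ closed cubes $2^{-k}(z+S)$, $z\in\Z^d$, contained in $S$.

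\subsubsection*{Metrics}
For $0\leq m\leq n$, let $h_{m,n}:=h_n-h_m$, and define $D_{m,n}$ like $D_n$ with $h_{m,n}$ in place of $h_n$. The length of a rectifiable path is $\len(P;D_{m,n}):=\int_Pe^{\xi h_{m,n}}ds$. The weight is continuous, so in a convex set polygonal, piecewise continuously differentiable and rectifiable paths give the same infimum. In particular $D_n(0,e_1;B_2(0))=D_n(0,e_1;[-2,2]^d)$. From now on a path means a rectifiable path. In a closed cube, the distance between two nonempty compact sets is attained by a path, called a \textit{geodesic}; this follows from the Arzel\`a-Ascoli theorem.

\subsubsection*{Convention about constants}
Constants $c,C\in(0,\infty)$ may vary between occurrences. They may depend on $d$ and $\KK$, and from Section~\ref{sec:bounds} on also on $\xi$ and on the parameters $\beta$ and $A$ introduced there. They never depend on the scales $j,k,n$. We write $\|X\|_p:=(\E|X|^p)^{1/p}$.

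\subsection{Estimates for the field}

The following properties are immediate from \eqref{eq:field}.
\begin{enumerate}[(F1)]
\item\label{F1} The field $h_{m,n}$ is centered Gaussian with pointwise variance $(n-m)\log2$. Its law is invariant under all isometries of $\R^d$.
\item\label{F2} The field $h_{k,n+k}$ has the law of $h_n(2^k\,\cdot)$. Hence $\len(2^{-k}P;D_{k,n+k})$ has the law of $2^{-k}\len(P;D_n)$, jointly over all paths $P$.
\item\label{F3} The fields $h_{j,j+1}$, $j\geq0$, are independent. The restrictions of $h_{m,n}$ to sets at mutual $|\cdot|_\infty$-distance at least $2\rr2^{-m}$ are independent.
\end{enumerate}

\begin{lemma}\label{lem:osc}
For $k\geq2$, let $\omega_k$ be the supremum of $|h_k(x)-h_k(y)|$ over $x,y\in[-2,2]^d$ with $|x-y|_\infty\leq2k2^{-k}$. Then $\E\,\omega_k\leq C\sqrt k\log k$ and $\E\sup_{[-2,2]^d}|h_k|\leq Ck$.
\end{lemma}
\begin{proof}
Let $G_j:=\sup_{[-2,2]^d}(|h_{j,j+1}|+2^{-j}|\nabla h_{j,j+1}|_1)$. By \ref{F1} and \ref{F2}, $G_j$ is the maximum of $2^{d(j+2)}$ variables with the law of $\sup_S(|h_1|+|\nabla h_1|_1)$. An almost surely finite seminorm of a Gaussian field has a Gaussian tail (Fernique's theorem \cite[Section 2.8]{Bog98}), so $\E G_j\leq C\sqrt{j+1}$. The first bound now follows from
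\[
\omega_k\leq2\sum_{j=0}^{k-1}G_j\min\{1,k2^{j-k}\}\,.
\]
For the second, note that $\sup_{[-2,2]^d}|h_k|$ exceeds the maximum of $|h_k|$ on $2^{-k}\Z^d\cap[-2,2]^d$ by at most $\omega_k$. This maximum involves at most $C2^{dk}$ Gaussian variables of variance $k\log2$, so its mean is at most $Ck$.
\end{proof}

\subsection{The gradient of a distance}

Let $T$ be a closed cube, let $K_1,K_2\subset T$ be disjoint nonempty compact sets, and put $L:=D_n(K_1,K_2;T)$. Like any continuous centered Gaussian field, $h_n$ has an expansion $h_n=\sum_iZ_if_i$ which almost surely converges uniformly on $T$, where the $Z_i$ are independent standard Gaussian variables and the $f_i$ are deterministic continuous functions \cite[Section 3.5]{Bog98}. Its covariance is $\sum_if_i(x)f_i(y)$. For a function $F$ of $(Z_i)$, write
\[
\Gamma(F):=\sum_i(\partial F/\partial Z_i)^2\,.
\]
We will use the Gaussian Poincar\'e and log-Sobolev inequalities (\cite{Gro75}, \cite[Section 5.5]{Bog98}):
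\begin{align}
\Var F&\leq\E\,\Gamma(F)\,,\label{eq:poincare}\\
\E[F^2\log F^2]-\E[F^2]\log\E[F^2]&\leq2\,\E\,\Gamma(F)\,.\label{eq:lsi}
\end{align}
They hold whenever $F$ has all moments and, for each $N$, is locally Lipschitz in $(Z_1,\ldots,Z_N)$. (Apply the finite-dimensional inequalities conditionally on $(Z_i)_{i>N}$, and let $N\to\infty$ using backward martingale convergence.) Now $\log L$ is a $\xi$-Lipschitz function of $h_n$ for the supremum norm on $T$. So we may take for $F$ a multiple of a power of $L$, or $\log(L+a)$ with $a\geq0$.

\begin{lemma}\label{lem:gradient}
Let $P$ be a geodesic for $L$, and let $\nu$ be the probability measure on $T$ given by $\int g\,d\nu=L^{-1}\int_Pg\,e^{\xi h_n}ds$. Almost surely,
\[
\Gamma(\log L)=\xi^2\iint\Cov(h_n(x),h_n(y))\,\nu(dx)\,\nu(dy)\,.
\]
In particular, $\Var(\log L)\leq\xi^2n\log2$.
\end{lemma}
\begin{proof}
Since $\log L$ is Lipschitz in each $Z_i$, all its partial derivatives exist almost surely. If $Z_i$ is replaced by $Z_i+t$, then using $P$ as a competitor shows that the new value of $\log L$ is at most $\log L+\log\int e^{t\xi f_i}d\nu$. This holds for all $t\in\R$, with equality at $t=0$. The two sides therefore have the same derivative at $0$, that is, $\partial\log L/\partial Z_i=\xi\int f_i\,d\nu$. Squaring and summing over $i$ gives the formula. The variance bound follows from \eqref{eq:poincare}, as the covariance is at most $n\log2$.
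\end{proof}

\section{Properties of the exponent}\label{sec:exponent}

In this section we prove the first sentence of Theorem~\ref{thm:main}, together with an upper bound on $Q$ that will be needed later.

\begin{lemma}\label{lem:Q}
The function $Q$ is finite, continuous and non-increasing, and $Q(\xi)\leq\frac1\xi+\frac\xi2$. Moreover, $\{\xi>0:Q(\xi)>\sqrt{2d}\}=(0,\xi_{\rm crit})$ and $0<\xi_{\rm crit}<1$.
\end{lemma}
\begin{proof}
Write $L_n^\xi$ for $D_n(0,e_1;[-2,2]^d)$ with parameter $\xi$. By Lemma~\ref{lem:gradient} and Chebyshev's inequality, $\log\lambda_n=\E\log L_n^\xi+O(\sqrt n)$. Thus
\[
\xi Q(\xi)=\limsup_{n\to\infty}\tfrac1n\,\E\log_2(2^nL_n^\xi)\,.
\]
We have $|\log L_n^\xi-\log L_n^\zeta|\leq|\xi-\zeta|\sup_{[-2,2]^d}|h_n|$ and $L_n^0=1$. By Lemma~\ref{lem:osc}, the function $\xi Q(\xi)$ is therefore finite and Lipschitz, and tends to $1$ as $\xi\to0$.

Let $\xi<\zeta$ and $n\geq2$. Cut a path $P$ from $0$ to $e_1$ in $[-2,2]^d$ into arcs of Euclidean length between $2^{-n-1}$ and $2^{-n}$, with starting points $x_i$. Then
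\begin{align*}
\Big(2^n\int_Pe^{\zeta h_n}ds\Big)^{1/\zeta}
&\leq e^{\omega_n}\Big(\sum_ie^{\zeta h_n(x_i)}\Big)^{1/\zeta}\\
&\leq e^{\omega_n}\Big(\sum_ie^{\xi h_n(x_i)}\Big)^{1/\xi}
\leq e^{2\omega_n}\Big(2^{n+1}\int_Pe^{\xi h_n}ds\Big)^{1/\xi}.
\end{align*}
Take the infimum over $P$, then logarithms and expectations. Since $\E\,\omega_n=o(n)$, we get $Q(\zeta)\leq Q(\xi)$.

The straight segment from $0$ to $e_1$ has expected length $2^{n\xi^2/2}$. Hence $\lambda_n\leq2\cdot2^{n\xi^2/2}$, which gives the upper bound on $Q$. The last assertion follows because $Q(0+)=\infty$ and $Q(1)\leq3/2<\sqrt{2d}$.
\end{proof}

\section{Bounds for distances at good scales}\label{sec:bounds}

For the rest of the proof, fix $\xi$ with $Q>\sqrt{2d}$, and fix $\beta\in(0,\xi(Q-\sqrt{2d}))$. Put
\[
p:=\frac{\sqrt{2d}}{\xi}\,,\qquad\theta:=\frac dp=\frac{\xi^2p}{2}=\frac{\xi\sqrt{2d}}{2}\,,\qquad\alpha:=1-2\theta-\beta\,.
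\]
By Lemma~\ref{lem:Q}, we have $\xi<1$ and $\beta<1+\xi^2/2-2\theta$. Together with the choice of $\beta$, this gives
\begin{equation}\label{eq:parameters}
p>2\,,\qquad\beta<1-\theta\,,\qquad\alpha>1-\xi Q\,.
\end{equation}

\begin{definition}
For $n\geq0$, let
\[
\mu_n:=\|D_n(0,e_1;S)\|_p\qquad\mbox{and}\qquad b_n:=2^{\alpha n}\mu_n\,.
\]
For $A\geq1$, the set of \textbf{$A$-good scales} is $\G_A:=\{n\geq0:b_m\leq Ab_n\mbox{ for all }0\leq m\leq n\}$. The elements of $\G_1$ are called \textbf{records}.
\end{definition}

Note that $\mu_0=b_0=1$. In this section we fix $A$ and show that, uniformly over $n\in\G_A$, distances for $D_n$ are of order $\mu_n$. The upper bound is Proposition~\ref{prop:upper} and the lower bound is Proposition~\ref{prop:lower}.

\subsection{Chaining argument}

For $j\geq0$, let $M_{n,j}$ be the supremum of $D_n(x,y;T)$ over all dyadic cubes $T$ of level at least $j$ and all $x,y\in T$. For every dyadic cube $T$,
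\begin{equation}\label{eq:close}
D_n(x,y;T)\leq2M_{n,j}\qquad\mbox{if }x,y\in T\mbox{ and }|x-y|_\infty\leq2^{-j}\,.
\end{equation}
Indeed, either $T$ has level at least $j$, or $x$ and $y$ lie in two intersecting subcubes of $T$ of level $j$.

\begin{proposition}\label{prop:upper}
For all $n\in\G_A$ and $j\geq0$, we have $\|M_{n,j}\|_p\leq C2^{-\beta j}\mu_n$.
\end{proposition}

The proof uses the fact that each layer of the field costs at most a factor $2^\theta$ in $L^p$.

\begin{lemma}\label{lem:minkowski}
For every dyadic cube $T$, all $x,y\in T$ and all $0\leq k\leq n$,
\[
\|D_n(x,y;T)\|_p\leq2^{\theta k}\|D_{k,n}(x,y;T)\|_p\,.
\]
Also, $\mu_{n+1}\leq2^\theta\mu_n$. In particular $\mu_n<\infty$ and $b_{n+1}\leq2b_n$.
\end{lemma}
\begin{proof}
Condition on $h_{k,n}$, which is independent of $h_k$. For each $z$ we have $\|e^{\xi h_k(z)}\|_p=2^{k\xi^2p/2}=2^{\theta k}$. So, for any path $P$ from $x$ to $y$ in $T$, Minkowski's integral inequality bounds the conditional $L^p$-norm of $\len(P;D_n)$, and hence that of $D_n(x,y;T)$, by $2^{\theta k}\len(P;D_{k,n})$. Take the infimum over $P$, and then the $L^p$-norm. For the bound on $\mu_{n+1}$, condition on $h_n$ and average over $h_{n,n+1}$ in the same way. Finally, $\alpha+\theta\leq1$.
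\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $E_k$ be the maximum of $D_n(x,y;T)$ over all dyadic cubes $T$ of level $k$ and all pairs $x,y$ of adjacent corners of $T$. There are at most $C2^{dk}$ such triples $(x,y,T)$, and each is isometric to $(0,2^{-k}e_1,2^{-k}S)$. Bounding the maximum of the $p$-th powers by their sum gives
\[
\|E_k\|_p\leq C2^{\theta k}\|D_n(0,2^{-k}e_1;2^{-k}S)\|_p\,.
\]
If $k\leq n$, then Lemma~\ref{lem:minkowski}, \ref{F2} and the inequality $b_{n-k}\leq Ab_n$ yield
\[
\|E_k\|_p\leq C2^{(2\theta-1)k}\mu_{n-k}\leq C2^{(2\theta-1+\alpha)k}\mu_n=C2^{-\beta k}\mu_n\,.
\]
If $k>n$, we use Lemma~\ref{lem:minkowski} to remove all $n$ layers, leaving the Euclidean metric $D_{n,n}$. Since $\beta<1-\theta$ and $1=b_0\leq Ab_n$, we again get
\[
\|E_k\|_p\leq C2^{-(1-\theta)k+\theta n}\leq C2^{-\beta k}2^{-\alpha n}\leq C2^{-\beta k}\mu_n\,.
\]

Now let $T$ be a dyadic cube of level $i\geq j$ and let $x\in T$. Choose dyadic cubes $T=T_i\supset T_{i+1}\supset\cdots$ containing $x$, with $T_k$ of level $k$. Let $v_k$ be the corner of $T_k$ with the smallest coordinates, so that $v_k\to x$. The points $v_k$ and $v_{k+1}$ are both corners of the level $k+1$ subcube of $T_k$ containing $v_k$. Hence $D_n(v_k,v_{k+1};T)\leq dE_{k+1}$, and $D_n(v_i,x;T)\leq d\sum_{k>j}E_k$. As $v_i$ does not depend on $x$, we conclude that $M_{n,j}\leq2d\sum_{k>j}E_k$. Summing the bounds on $\|E_k\|_p$ finishes the proof.
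\end{proof}

\subsection{Concentration bounds}

In this subsection, $T$ is a dyadic cube, $K_1,K_2\subset T$ are disjoint nonempty compact sets, and $L:=D_n(K_1,K_2;T)$. We first bound the gradient of $\log L$, and then insert this bound into \eqref{eq:lsi} and \eqref{eq:poincare}.

\begin{lemma}\label{lem:energy}
Almost surely, $\Gamma(\log L)\leq C\sum_{j\geq0}\min\{1,M_{n,j}/L\}$.
\end{lemma}
\begin{proof}
Let $P$ and $\nu$ be as in Lemma~\ref{lem:gradient}. By \ref{F3}, the covariance of $h_n$ is the sum over $j<n$ of the covariances of $h_{j,j+1}$. The $j$-th term is at most $\log2$, and vanishes when $|x-y|_\infty\geq2\rr2^{-j}$. Therefore
\[
\Gamma(\log L)\leq C\sum_{j<n}\sup_x\nu\big(B_{2\rr2^{-j}}(x)\big)\,.
\]
Each summand is at most $1$. Also, $T\cap B_{2\rr2^{-j}}(x)$ is covered by at most $C$ dyadic cubes $T'\subset T$ of level at least $j$. The part of $P$ between its first and last visits to such a cube $T'$ has length at most $M_{n,j}$, since otherwise it could be replaced by a shorter path inside $T'$. Thus $\nu(T')\leq M_{n,j}/L$.
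\end{proof}

The next lemma shows that the moment $\mu_n$ is not produced by rare events.

\begin{lemma}\label{lem:ui}
For all $n\in\G_A$, we have $\PP[D_n(0,e_1;S)\geq\mu_n/2]\geq c$.
\end{lemma}
\begin{proof}
Take $L=D_n(0,e_1;S)$ and $Y:=(L/\mu_n)^p$, so that $\E Y=1$ and $\Gamma(\sqrt Y)=\frac{p^2}{4}Y\,\Gamma(\log L)$. By \eqref{eq:lsi}, Lemma~\ref{lem:energy}, H\"older's inequality and Proposition~\ref{prop:upper},
\[
\E[Y\log Y]\leq C\mu_n^{-p}\sum_{j\geq0}\E[L^{p-1}M_{n,j}]\leq C\mu_n^{-1}\sum_{j\geq0}\|M_{n,j}\|_p\leq C\,.
\]
Since $y\log y\geq-1$, we have $\E[Y\mathbf 1_{Y>t}]\leq(C+1)/\log t$ for $t>1$. Fix $t$ so that this is at most $1/4$. Then $1=\E Y\leq\frac12+t\,\PP[Y\geq\frac12]+\frac14$, so $\PP[Y\geq\frac12]\geq\frac1{4t}$. On this event $L\geq\mu_n/2$.
\end{proof}

The following lemma is a quantitative zero-one law. Its right-hand side tends to $0$ with $\ep$.

\begin{lemma}\label{lem:zero-one}
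For all $n\in\G_A$, $a\in(0,1]$ and $\ep\in(0,a/4)$,
\[
\PP[L\leq\ep\mu_n]\cdot\PP[L\geq a\mu_n]\leq\frac{C\log(1/\ep)}{\log^2(a/(2\ep))}\,.
\]
\end{lemma}
\begin{proof}
Let $F:=\log(L+\ep\mu_n)$. By Lemma~\ref{lem:energy},
\[
\Gamma(F)=\Big(\frac{L}{L+\ep\mu_n}\Big)^2\Gamma(\log L)\leq C\sum_{j\geq0}\min\Big\{1,\frac{M_{n,j}}{\ep\mu_n}\Big\}\,.
\]
So \eqref{eq:poincare} and Proposition~\ref{prop:upper} give $\Var F\leq C\sum_j\min\{1,2^{-\beta j}/\ep\}\leq C\log(1/\ep)$. On the other hand, $\Var F=\frac12\E(F-F')^2$ for an independent copy $F'$. The values of $F$ on the two events in the statement differ by at least $\log(a/(2\ep))$. Hence $\Var F$ is at least $\log^2(a/(2\ep))$ times the product of their probabilities.
\end{proof}

\subsection{Lower bounds for distances}

For $R,\rho>0$, define
\[
\ell_n(R,\rho):=\inf\{D_n(x,y):x,y\in\R^d,\ |x|_\infty\leq R,\ |x-y|_\infty\geq\rho\}\,.
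\]

\begin{proposition}\label{prop:lower}
For all $R,\rho>0$, we have $\displaystyle\lim_{\ep\to0}\sup_{n\in\G_A}\PP[\ell_n(R,\rho)\leq\ep\mu_n]=0$.
\end{proposition}
\begin{proof}
Call a family of random variables $(L_n)_{n\in\G_A}$ \textbf{sometimes large} if there is $a>0$ such that $\PP[L_n\geq a\mu_n]\geq a$ for all $n\in\G_A$. Call it \textbf{typically large} if $\sup_{n\in\G_A}\PP[L_n\leq\ep\mu_n]\to0$ as $\ep\to0$. A minimum of finitely many typically large families is typically large. By Proposition~\ref{prop:upper} and Markov's inequality,
\begin{equation}\label{eq:stable}
\mbox{if $L_n$ is sometimes large, then so is $L_n-4M_{n,j}$ for every sufficiently large fixed $j$.}
\end{equation}

\noindent\textit{Step 1: Pairs of points in a small cube.}
Let $\delta=2^{-j}$, $u:=(\delta,\delta,\ldots,\delta)$ and $v:=(1-\delta,\delta,\ldots,\delta)$. By \eqref{eq:close}, we have $D_n(u,v;S)\geq D_n(0,e_1;S)-4M_{n,j}$. By Lemma~\ref{lem:ui} and \eqref{eq:stable}, we can fix $j\geq2$ so that $D_n(u,v;S)$ is sometimes large. Fix also a dyadic cube $T$ of Euclidean diameter at most $\delta/2$.

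Let $x,y\in T$ be distinct, and put $r:=|x-y|_2\leq\delta/2$. There are points $u=z_0,z_1,\ldots,z_N=v$ with $|z_i-z_{i-1}|_2=r$, all within Euclidean distance $r$ of the segment $[u,v]$. To find them, follow the segment until the remaining distance lies in $(0,r]$, and finish along the two equal sides of an isosceles triangle. Let $\phi_i$ be an isometry taking $(x,y)$ to $(z_{i-1},z_i)$. Then $\phi_i(T)$ lies within distance $\delta$ of $[u,v]$, and hence inside $S$. Therefore
\[
D_n(u,v;S)\leq\sum_{i=1}^ND_n(z_{i-1},z_i;\phi_i(T))\,.
\]
By \ref{F1}, each summand has the law of $D_n(x,y;T)$. Since $N$ does not depend on $n$, a union bound shows that $D_n(x,y;T)$ is sometimes large.

\medskip
\noindent\textit{Step 2: All pairs at once.}
For $x,y$ as above, let $K_x$ and $K_y$ be the sets of points of $T$ within $|\cdot|_\infty$-distance $2^{-i}$ of $x$ and of $y$, respectively. By \eqref{eq:close},
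\[
D_n(K_x,K_y;T)\geq D_n(x,y;T)-4M_{n,i}\,.
\]
Using \eqref{eq:stable}, choose $i=i(x,y)$ so that $K_x\cap K_y=\emptyset$ and $D_n(K_x,K_y;T)$ is sometimes large. By Lemma~\ref{lem:zero-one}, it is then typically large.

Since $\ell_n(R,\rho)$ is non-decreasing in $\rho$, we may assume that $\rho$ is at most a quarter of the side length of $T$. The compact set $\{(x,y)\in T^2:|x-y|_\infty=\rho\}$ is covered by finitely many of the neighborhoods $K_x\times K_y$. Hence
\[
X_n:=\min\{D_n(x,y;T):x,y\in T,\ |x-y|_\infty=\rho\}
\]
is typically large.

\medskip
\noindent\textit{Step 3: Removing the restriction to $T$.}
Choose finitely many translates of $T$ such that every box $\overline{B_\rho(x)}$ with $|x|_\infty\leq R$ lies in one of them. A path from such an $x$, stopped when it first reaches $\partial B_\rho(x)$, stays in that translate. So $\ell_n(R,\rho)$ is at least the minimum of a fixed number of variables, each with the law of $X_n$, and is typically large.
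\end{proof}

\section{Comparison between different scales}\label{sec:compare}

In this section we show that every scale is good. This follows from a supermultiplicative inequality in which only one of the two scales has to be good.

\begin{proposition}\label{prop:compare}
For each $A\geq1$ there is a constant $C_A$ such that, for all $n\in\G_A$ and $k\geq4$,
\[
\mu_{n+k}\geq e^{-C_A\sqrt k\log k}\,\lambda_k\,\mu_n\,.
\]
\end{proposition}

\begin{corollary}\label{cor:good}
There exists $A\geq1$ such that $\G_A$ contains every integer $n\geq0$.
\end{corollary}
\begin{proof}
By \eqref{eq:Q} and \eqref{eq:parameters}, $\limsup_k\frac1k\log_2(2^{\alpha k}\lambda_k)=\alpha-1+\xi Q>0$. So we can fix $k\geq4$ with $2^{\alpha k}\lambda_k\geq e^{C_1\sqrt k\log k}$. Proposition~\ref{prop:compare} with $A=1$ then gives $b_{n+k}\geq b_n$ for every record $n$. Consequently, if $n$ is a record, then any index maximizing $b$ on $\{n+1,\ldots,n+k\}$ is also a record. Since $0$ is a record, every interval $[n,n+k]$ with $n\geq0$ contains a record $n'$. For $m\leq n$, Lemma~\ref{lem:minkowski} now gives $b_m\leq b_{n'}\leq2^kb_n$. Thus $A=2^k$ works.
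\end{proof}

\subsection{Peierls argument}

\begin{lemma}\label{lem:peierls}
For each $A\geq1$ there is $\ep>0$ such that, for all $n\in\G_A$ and $k\geq4$, the following holds with probability at least $0.9$. Every path in $[0,2^k]^d$ whose endpoints are at $|\cdot|_\infty$-distance at least $k$ has $D_n$-length at least $\ep\mu_n$.
\end{lemma}
\begin{proof}
Call $z\in\Z^d$ \textbf{closed} if some path in $\overline{B_2(z)}$ from $B_1(z)$ to $\partial B_2(z)$ has $D_n$-length less than $\ep\mu_n$. This has probability at most $\eta:=\sup_{n\in\G_A}\PP[\ell_n(1,1)\leq\ep\mu_n]$. Among any $k$ distinct lattice points, we can select at least $ck$ at mutual $|\cdot|_\infty$-distance at least $2\rr+4$. By \ref{F3}, the $k$ points are therefore all closed with probability at most $\eta^{ck}$.

A \textbf{chain} is a sequence of $k$ distinct lattice points which starts in $[0,2^k]^d$ and has steps of $|\cdot|_\infty$-length $1$. There are at most $(2^k+1)^d3^{dk}\leq9^{dk}$ chains. So a chain of closed points exists with probability at most $(9^d\eta^c)^k$. By Proposition~\ref{prop:lower}, we can choose $\ep$ so that $9^d\eta^c\leq0.1$.

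It remains to find a chain of closed points when some path $P$ as in the statement has length less than $\ep\mu_n$. Sample points along $P$, including its endpoints, with consecutive $|\cdot|_\infty$-distances less than $1$. Round each to a nearest lattice point and erase loops. The resulting sequence has steps of length $1$ and endpoints at distance at least $k-1$, so its first $k$ points form a chain. For each point $z$ of this chain, $P$ meets $B_1(z)$. Since $k\geq4$, the path $P$ is not contained in $B_2(z)$. Thus $z$ is closed.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:compare}}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Let $r:=k2^{-k}<1$, and let $\ep$ be as in Lemma~\ref{lem:peierls}. Consider the following events.
\begin{enumerate}[(i)]
\item Every path in $S$ whose endpoints are at $|\cdot|_\infty$-distance at least $r$ has $D_{k,n+k}$-length at least $\ep2^{-k}\mu_n$.
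\item $\omega_k\leq10\,\E\,\omega_k$.
\item $D_k(0,e_1;S)\geq\lambda_k$.
\end{enumerate}
The first has probability at least $0.9$, by Lemma~\ref{lem:peierls} and \ref{F2}. So does the second, by Markov's inequality. The third has probability at least $1/2$, because $S\subset B_2(0)$. We work on their intersection, which has probability at least $0.3$.

Let $P$ be any path from $0$ to $e_1$ in $S$. Put $x_0:=0$, and let $x_{i+1}$ be the first point of $P$ after $x_i$ at $|\cdot|_\infty$-distance $r$ from $x_i$. This procedure ends at some $x_J$ with $J\geq1$ and $|x_J-e_1|_\infty<r$. On the piece of $P$ from $x_i$ to $x_{i+1}$ we have $h_k\geq h_k(x_i)-\omega_k$. Since $h_{n+k}=h_k+h_{k,n+k}$, event (i) gives
\[
\len(P;D_{n+k})\geq\ep2^{-k}\mu_n\,e^{-\xi\omega_k}\sum_{i=0}^{J-1}e^{\xi h_k(x_i)}\,.
\]
The polygonal path through $x_0,\ldots,x_{J-1},e_1$ lies in $S$, and its segments have $|\cdot|_\infty$-length at most $2r$. So (iii) gives
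\[
\lambda_k\leq D_k(0,e_1;S)\leq2\sqrt d\,k2^{-k}e^{\xi\omega_k}\sum_{i=0}^{J-1}e^{\xi h_k(x_i)}\,.
\]
Combine the two displays, take the infimum over $P$, and use (ii) and Lemma~\ref{lem:osc}. We find that, with probability at least $0.3$,
\[
D_{n+k}(0,e_1;S)\geq\frac{\ep\,e^{-2\xi\omega_k}}{2\sqrt d\,k}\,\lambda_k\mu_n\geq e^{-C\sqrt k\log k}\lambda_k\mu_n\,.
\]
Since $\mu_{n+k}\geq\E D_{n+k}(0,e_1;S)$, the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is part of Lemma~\ref{lem:Q}. Assume that $Q(\xi)>\sqrt{2d}$. By Corollary~\ref{cor:good}, Propositions~\ref{prop:upper} and~\ref{prop:lower} hold uniformly over all $n\geq0$. We have
\[
\ell_n(1,1)\leq D_n(0,e_1;B_2(0))\leq D_n(0,e_1;S)\,,
\]
so Proposition~\ref{prop:lower} and Markov's inequality give
\begin{equation}\label{eq:median}
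c\mu_n\leq\lambda_n\leq2\mu_n\,.
\end{equation}

\noindent\textit{Step 1: Tightness.}
Fix an integer $R\geq1$. Let $w_{n,j}$ be the supremum of $D_n(x,y)$ over $x,y\in[-R,R]^d$ with $|x-y|_\infty\leq2^{-j}$. Two such points lie in intersecting cubes of the grid $2^{-j}\Z^d$ inside $[-R,R]^d$. Hence $w_{n,j}$ is at most twice the maximum of $(2R)^d$ translated copies of $M_{n,j}$. By Proposition~\ref{prop:upper} and \eqref{eq:median},
\[
\sup_n\E[\lambda_n^{-1}w_{n,j}]\leq CR^d2^{-\beta j}\,.
\]
Moreover, $D_n(0,0)=0$ and $|D_n(x,y)-D_n(x',y')|\leq D_n(x,x')+D_n(y,y')$. By the Arzel\`a-Ascoli theorem, $\lambda_n^{-1}D_n$ is tight on $[-R,R]^d\times[-R,R]^d$. As $R$ is arbitrary, it is tight for the local uniform topology.

\medskip
\noindent\textit{Step 2: Non-degeneracy of subsequential limits.}
Let $\widetilde D$ be a subsequential limit in law. It is almost surely a continuous pseudo-metric, since these form a closed set. For $R,\rho,\ep>0$, the set of continuous functions which are at least $\ep$ on $\{(x,y):|x|_\infty\leq R,\ |x-y|_\infty\geq\rho\}$ is also closed. By the portmanteau theorem, Proposition~\ref{prop:lower} and \eqref{eq:median}, the probability that $\widetilde D$ belongs to this set tends to $1$ as $\ep\to0$. So almost surely, for all rational $R,\rho>0$,
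\[
\inf\{\widetilde D(x,y):|x|_\infty\leq R,\ |x-y|_\infty\geq\rho\}>0\,.
\]
It follows that $\widetilde D$ is a metric, and that $\widetilde D(x,x_i)\to0$ implies $|x-x_i|_\infty\to0$. The reverse implication holds by continuity. Thus $\widetilde D$ induces the Euclidean topology.
\end{proof}

\begin{remark}\label{rmk:limit}
By Corollary~\ref{cor:good}, Proposition~\ref{prop:compare} holds for all $n$ with a single constant. Iterating it for fixed $k$ and using \eqref{eq:median} gives
\[
\liminf_{n\to\infty}\frac{\log\lambda_n}{n}\geq\frac{\log\lambda_k}{k}-\frac{C\log k}{\sqrt k}\,.
\]
Taking the upper limit in $k$ shows that $\lambda_n=2^{-(1-\xi Q)n+o(n)}$ for all $\xi<\xi_{\rm crit}$.
\end{remark}

\section{Open problems}\label{sec:open}

Many questions about the limiting metrics are collected in \cite[Section 7]{DGZ23}. We mention two which concern the method. Invariance under all rotations, rather than just the symmetries of the cube, was used only in Step 1 of the proof of Proposition~\ref{prop:lower}.

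\begin{prob}
Can that step be replaced so as to cover kernels which have only the symmetries of the cube?
\end{prob}

The inequality $Q>\sqrt{2d}$ provides the decay $2^{-\beta j}$, which is needed both for chaining and for the sums in Lemmas~\ref{lem:ui} and~\ref{lem:zero-one}.

\begin{prob}
Is there another notion of record scale which gives tightness when $Q(\xi)=\sqrt{2d}$?
\end{prob}

\begin{thebibliography}{DDDF20}

\bibitem[Bog98]{Bog98} V.~I. Bogachev. \emph{Gaussian Measures}. Mathematical Surveys and Monographs 62, American Mathematical Society, 1998.

\bibitem[BSS23]{BSS23} R.~Basu, V.~Sidoravicius, and A.~Sly. Rotationally invariant first passage percolation: concentration and scaling relations. arXiv:2312.14143, 2023.

\bibitem[Cha14]{Cha14} S.~Chatterjee. \emph{Superconcentration and Related Topics}. Springer, 2014.

\bibitem[CZ25]{CZ25} A.~A. Contreras Hip and Z.~Zhuang. Weak exponential metrics for high-dimensional log-correlated Gaussian fields. arXiv:2512.06292, 2025.

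\bibitem[DD19]{DD19} J.~Ding and A.~Dunlap. Liouville first-passage percolation: subsequential scaling limits at high temperature. \emph{Ann. Probab.}, 47:690--742, 2019.

\bibitem[DDDF20]{DDDF20} J.~Ding, J.~Dub\'edat, A.~Dunlap, and H.~Falconet. Tightness of Liouville first passage percolation for $\gamma\in(0,2)$. \emph{Publ. Math. IH\'ES}, 132:353--403, 2020.

\bibitem[DF20]{DF20} J.~Dub\'edat and H.~Falconet. Liouville metric of star-scale invariant fields: tails and Weyl scaling. \emph{Probab. Theory Related Fields}, 176:293--352, 2020.

\bibitem[DG23]{DG23} J.~Ding and E.~Gwynne. Tightness of supercritical Liouville first passage percolation. \emph{J. Eur. Math. Soc.}, 25, 2023.

\bibitem[DGZ23]{DGZ23} J.~Ding, E.~Gwynne, and Z.~Zhuang. Tightness of exponential metrics for log-correlated Gaussian fields in arbitrary dimension. arXiv:2310.03996, 2023.

\bibitem[DS11]{DS11} B.~Duplantier and S.~Sheffield. Liouville quantum gravity and KPZ. \emph{Invent. Math.}, 185:333--393, 2011.

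\bibitem[GM21]{GM21} E.~Gwynne and J.~Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. \emph{Invent. Math.}, 223:213--333, 2021.

\bibitem[Gro75]{Gro75} L.~Gross. Logarithmic Sobolev inequalities. \emph{Amer. J. Math.}, 97:1061--1083, 1975.

\bibitem[Kah85]{Kah85} J.-P. Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec}, 9:105--150, 1985.

\bibitem[Kes93]{Kes93} H.~Kesten. On the speed of convergence in first-passage percolation. \emph{Ann. Appl. Probab.}, 3:296--338, 1993.

\bibitem[Mil21]{Mil21} J.~Miller. Tightness of approximations to the chemical distance metric for simple conformal loop ensembles. arXiv:2112.08335, 2021.

\end{thebibliography}

\end{document}
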